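\documentclass[11pt,oneside]{amsart}
\usepackage[hmargin=2.4cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fC}{\mathfrak C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fD}{\mathfrak D}
\newcommand{\mfd}{\mathfrak d}
\newcommand{\mft}{\mathfrak t}
\newcommand{\mfv}{\mathfrak v}
\newcommand{\mfw}{\mathfrak w}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\Nz}{\mathbb N}
\newcommand{\hS}{\widehat S}
\newcommand{\Ent}{\operatorname{Ent}}

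\begin{document}

\title[Invariant subspaces and ideals for Garside categories]{C*-algebras of Garside categories:\\ invariant subspaces, exactness and ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 20F36; Secondary 46L55, 22A22}

\begin{abstract}
We classify the closed invariant subspaces for the groupoid of a finitely aligned left cancellative small category in terms of an arbitrary Garside family. This removes countability and local boundedness from a theorem of X.~Li. We then pass from subspaces to ideals. For every cancellative category with a finite Garside family and finitely many invertible elements, we show that the left reduced C*-algebra is exact and that the groupoid is inner exact. Hence Li's invariants classify the ideals preserved by the canonical conditional expectation. Inner exactness can fail if the family is only locally finite, or if the category is only left cancellative.
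\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.25cm}

\section{Introduction}

A left cancellative small category $\fC$ acts on $\ell^2\fC$ by partial isometries. Spielberg \cite{Sp} showed that the resulting C*-algebras $C^*_\lambda(\fC)$, which include semigroup C*-algebras and Toeplitz algebras of higher rank graphs, can be studied through groupoids. If $\fC$ is finitely aligned, then $C^*_\lambda(\fC)$ is the reduced C*-algebra of an \'etale groupoid $\cG = I_l \ltimes \Omega$. The study of its ideals thus has two parts. One has to find the closed invariant subspaces of $\Omega$, and one has to decide which ideals they account for.

For Garside categories in the sense of \cite{Deh}, the first part was carried out by Li. Suppose that $\fC$ is countable and finitely aligned, and that $\fS$ is a suitably normalized Garside family which is locally bounded, i.e., contains no infinite ascending chain for left divisibility. By \cite[Theorem~B]{Li}, closed invariant subspaces are classified by certain pairs $(\fT,\fD)$ with $\fT \subseteq \fS$ and $\fD \subseteq \fC^0$. The second part requires $\cG$ to be inner exact. This is left as a hypothesis in \cite[\S~6.3]{Li}, and exactness hypotheses appear again in the work of Li and Miller on K-theory \cite{LM}.

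In this paper we improve Li's theorem in both respects. First, countability, local boundedness and even normal forms turn out to be unnecessary. All we need is a generating set $S$ such that the left divisors of $cd$ in $S$ are determined by $c$ and the left divisors of $d$ in $S$, in the sense of Definition~\ref{def:Markov}. We call such a set a Markov family. Every Garside family $\fS$ gives rise to one, namely $\fS^\sharp = \fS\fC^* \cup \fC^*$. We view points of $\Omega$ as subsets of $\fC$ and put $\hS = \{\chi \cap S : \chi \in \Omega\}$.

\begin{introtheorem}\label{thm:A}
Let $\fC$ be a finitely aligned, left cancellative small category and $S$ a Markov family in $\fC$, for instance $S = \fS^\sharp$ for an arbitrary Garside family $\fS$. Then $X \mapsto \{\chi \cap S : \chi \in X\}$ is an order isomorphism from the closed invariant subspaces of $\Omega$ onto the closed, $H$-invariant, admissible subsets of $\hS$.
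\end{introtheorem}

The terminology is explained in \S~\ref{s:class}. In Li's setting we have $\hS = \fS \amalg \fC^0$, and our invariant is his pair $(\fT,\fD)$.

Our main result lifts the classification to the C*-algebra. If $\fC$ is also right cancellative, there is a canonical conditional expectation $E \colon C^*_\lambda(\fC) \to C_0(\Omega)$. Ideals preserved by $E$ play the role which gauge-invariant ideals play for higher rank graphs (compare \cite[\S~7.1]{Li}).

\begin{introtheorem}\label{thm:B}
Let $\fC$ be a cancellative small category with a finite Markov family $S$. For instance, suppose that $\fC$ has a finite Garside family and that $\fC^*$ is finite. Then $C^*_\lambda(\fC)$ is exact and $\cG$ is inner exact.

The closed, $H$-invariant, admissible subsets of the finite set $\hS$ are in inclusion-reversing bijection with the ideals $I$ of $C^*_\lambda(\fC)$ satisfying $E(I) \subseteq I$. If such a subset corresponds to $X \subseteq \Omega$, then the ideal is generated by $C_0(\Omega \setminus X)$, and the quotient is $C^*_r(\cG|_X)$.
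\end{introtheorem}

The usual sources of inner exactness are amenability, as for higher rank graphs, and embeddings into exact groups (see \cite{AD}). Theorem~\ref{thm:B} assumes neither. It also requires no Garside element, no least common multiples, no grading, and no condition on common left multiples.

As a consequence, the pattern which \cite[Theorem~C]{Li} exhibits for Artin-Tits monoids is a general feature of finite Garside families.

\begin{introcor}\label{cor:C}
Let $\fC$ be a cancellative small category with a finite Garside family $\fS$ and with $\fC^*$ finite. Then $C^*_\lambda(\fC)$ has a composition series of length at most $\#\fS + \#\fC^0$ with subquotients $C^*_r(\cG|_{M_i})$, where the groupoids $\cG|_{M_i}$ are minimal. Moreover, the following hold.
\begin{enumerate}
\item[(i)] Either $C^*_r(\cG|_{M_i}) \cong \cK(\ell^2 M_i) \otimes C^*_r(G_i)$ for an isotropy group $G_i$, or $\cG|_{M_i}$ is locally contractive. In the second case, $C^*_r(\cG|_{M_i})$ is purely infinite simple if $\cG|_{M_i}$ is effective.
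\item[(ii)] The pairs $(\fT,\fD)$ account for all ideals of $C^*_\lambda(\fC)$ if and only if all the subquotients are simple. This is the case if all the $\cG|_{M_i}$ are effective.
\end{enumerate}
\end{introcor}

One might hope that Theorem~\ref{thm:B} holds in the generality of Li's theorem. It does not: finiteness and right cancellation are both needed.

\begin{introtheorem}\label{thm:D}
There are countable, finitely aligned, left cancellative categories $\fC_1$ and $\fC_2$, with no invertible elements other than identities, whose groupoids are not inner exact. The category $\fC_1$ is cancellative and has a locally finite Garside family. The category $\fC_2$ has a finite Garside family.
\end{introtheorem}

Two things are not done here. Theorem~\ref{thm:B} does not cover infinite groups of invertible elements, and we do not determine the ideals of those subquotients in Corollary~\ref{cor:C} which are not simple.

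To prove Theorem~\ref{thm:B}, we show that the graph of left multiplication on $\fC$ has Yu's property~A. Earlier proofs of property~A by means of normal paths, such as \cite{SW,BCGO}, rely on intervals being small. In our setting, an element may have exponentially many divisors, and even exponentially long chains of them. The key observation is that chains of left divisors which stay inside $S^n$ have polynomial length (Lemma~\ref{lem:chain}). We combine this with concentration of measure.

The analytic tools have well-known origins. We choose an extremal function in the spirit of the extremal subgraphs of Koml\'os and Szemer\'edi \cite{KS}, apply Herbst's argument \cite[\S~5.1]{Led}, and conclude with a theorem of Elek \cite{El}. It matters that our energy is quadratic, as it is in the recent proof of exactness of CAT(0) groups in \cite{Had}. The step from property~A to ideals adapts Roe's argument that ghost operators are compact \cite[Chapter~11]{Roe}. Theorem~\ref{thm:D} is modelled on the groupoids of Higson, Lafforgue and Skandalis \cite{HLS}.

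\section{Preliminaries}

\subsection{Small categories and their groupoids}\label{ss:gpd}

We follow the conventions of \cite{Li}. Throughout, $\fC$ is a left cancellative small category with objects $\fC^0 \subseteq \fC$ and invertible elements $\fC^*$. The product $cd$ is defined when the domain $\mfd(c)$ equals the target $\mft(d)$. We write $a \preceq b$ if $b \in a\fC$, and $a \prec b$ if in addition $b \not\preceq a$. By left cancellation, $a \preceq b \preceq a$ implies $b \in a\fC^*$, and every factor of an invertible element is invertible.

The category is finitely aligned if every $a\fC \cap b\fC$ is a finite union of sets $c\fC$. In this case we use the following facts from \cite[Theorem~6.8]{Sp} and \cite[\S\S~2--4]{Li}.

The space $\Omega$ consists of the non-empty subsets $\chi \subseteq \fC$ which are closed under left divisors and directed for $\preceq$. It carries the topology induced from $\{0,1\}^{\fC}$, and is partitioned into the compact open sets $\{\chi : \mfv \in \chi\}$, $\mfv \in \fC^0$. The left divisors of $p \in \fC$ form a point $\chi_p$. The left inverse hull $I_l$ acts on $\Omega$ by compositions of the mutually inverse partial homeomorphisms
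\[
 c\chi = \{a : a \preceq cx \text{ for some } x \in \chi\} \quad (\mfd(c) \in \chi), \qquad c^{-1}\chi = \{x : cx \in \chi\} \quad (c \in \chi).
\]
The transformation groupoid $\cG = I_l \ltimes \Omega$ satisfies $C^*_r(\cG) \cong C^*_\lambda(\fC)$. The latter algebra is generated by the operators $\lambda_c$ on $\ell^2\fC$, where $\lambda_c\delta_x = \delta_{cx}$ if $cx$ is defined and $\lambda_c\delta_x = 0$ otherwise. A function $f \in C_0(\Omega)$ acts by $f\delta_p = f(\chi_p)\delta_p$.

For a closed invariant subspace $X \subseteq \Omega$, let $I_X$ be the ideal generated by $C_0(\Omega \setminus X)$, and let $K_X \supseteq I_X$ be the kernel of the restriction map $C^*_r(\cG) \to C^*_r(\cG|_X)$. The groupoid is inner exact if $I_X = K_X$ for all $X$.

If $\fC$ is also right cancellative, then $\cG$ is Hausdorff. Its faithful conditional expectation satisfies $E(T)(\chi_p) = \langle T\delta_p,\delta_p\rangle$ and commutes with restriction to $X$ (see \cite[\S\S~2--3]{BL}). Hence
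\begin{equation}\label{e:KX}
 K_X = \{T : E(T^*T)|_X = 0\} \quad\text{and}\quad E(K_X) = C_0(\Omega \setminus X).
\end{equation}

\subsection{Garside families and Markov families}

By \cite[Chapter~IV, Proposition~1.24]{Deh}, a subset $\fS \subseteq \fC$ is a Garside family if and only if $\fS^\sharp = \fS\fC^* \cup \fC^*$ generates $\fC$, is closed under right divisors, and every $c \in \fC$ has a greatest left divisor $H(c)$ in $\fS^\sharp$. We call $H(c)$ a head of $c$.

\begin{definition}\label{def:Markov}
A \emph{Markov family} is a generating set $S \subseteq \fC$ with $\fC^0 \subseteq S = S\fC^*$ which satisfies the following condition.
\begin{enumerate}
\item[(M)] If $s \in S$ and $s \preceq cd$, then there is $s' \in S$ with $s' \preceq d$ and $s \preceq cs'$.
\end{enumerate}
\end{definition}

We write $S^n$ for the set of products of $n$ elements of $S$, and $S^0 = \fC^*$. Thus $S^n\fC^* = S^n \subseteq S^{n+1}$.

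\begin{lemma}\label{lem:Markov}
\begin{enumerate}
\item[(i)] If $\fS$ is a Garside family, then $\fS^\sharp$ is a Markov family.
\item[(ii)] If $S$ is a Markov family, then every $S^n$ satisfies {\rm (M)} and is closed under right divisors.
\item[(iii)] If $S$ is a Markov family which is locally finite, i.e., $\mfv S$ is finite for all $\mfv \in \fC^0$, then $\fC$ is finitely aligned.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show $H(cd) \preceq cH(d)$. If $c \in \fS^\sharp$, then $H(cd) = ct$ with $t \in \fS^\sharp$ and $t \preceq d$, so that $t \preceq H(d)$. The general case follows by induction on the number of factors of $c$.

(ii) We prove (M) by induction on $n$, the case $n=0$ being trivial. Suppose that $us \preceq cd$ with $u \in S^n$ and $s \in S$. There is $u' \in S^n$ with $d = u'd'$ and $cu' = uc'$ for some $c',d'$. Then $s \preceq c'd'$, so $s \preceq c's'$ for some $s' \in S$ with $s' \preceq d'$. Hence $u's' \preceq d$ and $us \preceq cu's'$.

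If $cd \in S^n$, then (M) gives $u \in S^n$ with $u \preceq d$ and $cd \preceq cu$. Thus $d \in u\fC^* \subseteq S^n$.

(iii) Let $b \in S^n$. By (ii), $a\fC \cap b\fC$ is a union of sets $au\fC$, with $u$ in the finite set $\mfd(a)S^n$.
\end{proof}

\section{Classification of closed invariant subspaces}\label{s:class}

In this section, $\fC$ is finitely aligned and $S$ is a Markov family. Put $h(\chi) = \chi \cap S$ and $\hS = h(\Omega) \subseteq \{0,1\}^S$. The map $h \colon \Omega \to \hS$ is continuous. It is closed and has compact fibres, because the open sets $\{\eta : \mfv \in \eta\}$ partition $\hS$ and have compact preimages. For $\eta \in \hS$ and $c \in \fC$ with $\mfd(c) \in \eta$, define
\[
 c * \eta = \{s \in S : s \preceq ct \text{ for some } t \in \eta\}.
\]
Condition (M) says that $h(c\chi) = c * h(\chi)$. In particular, $c * \eta \in \hS$ and $(cd) * \eta = c * (d * \eta)$.

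\begin{definition}
Let $Y \subseteq \hS$.
\begin{enumerate}
\item[(i)] $Y$ is \emph{$H$-invariant} if $s * \eta \in Y$ for all $\eta \in Y$ and $s \in S$ with $\mfd(s) \in \eta$.
\item[(ii)] $Y$ is \emph{admissible} if for all $\eta \in Y$ and $s \in \eta$, there is $\eta' \in Y$ with $s * \eta' = \eta$.
\end{enumerate}
We set $X(Y) = \{\chi \in \Omega : h(c^{-1}\chi) \in Y \text{ for all } c \in \chi\}$.
\end{definition}

\begin{remark}\label{rem:pairs}
Let $S = \fS^\sharp$ for a Garside family $\fS$. As heads exist, $\hS$ is the set of non-empty, directed, downward closed subsets of $(S,\preceq)$. If $\fS$ is locally bounded, each of these has a greatest element. Normalize $\fS$ as in \cite{Li}, so that it contains no invertible element and meets each class $c\fC^*$ at most once. Then $\hS = \fS \amalg \fC^0$, the map $h$ reads off the first letter of a normal word, and $s * t = H(st)$. So for invariant $X$, the set $h(X)$ is Li's pair $(\fT(X),\fD(X))$.

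Unlike \cite{Li}, we let invertible elements act in (i). A groupoid with two isomorphic objects shows that this is necessary.
\end{remark}

We keep Li's idea of approximating a point by attaching a new tail to a long initial segment. The next lemma replaces normal forms. Call $F \subseteq \fC$ \emph{saturated} if every element of $F$ has a factorization $s_1 \dotsm s_n$ over $S$ with $s_1 \dotsm s_i \in F$ for all $1 \leq i \leq n$. Every finite set is contained in a finite saturated set.

\begin{lemma}\label{lem:step}
Let $F$ be saturated, $d \in \fC$ and $\psi \in \Omega$ with $\mfd(d) \in \psi$. If some element of $F \cap d\psi$ is not a left divisor of $d$, then there are $c \in F$ and $s \in h(\psi)$ with $c \preceq ds$ and $c \not\preceq d$.
\end{lemma}

\begin{proof}
Factorize the given element as above, and let $c = c's_i$ be the first partial product which is not a left divisor of $d$. Write $d = c'e$. As $c \in d\psi$, we have $s_i \preceq ex$ for some $x \in \psi$. By (M), $s_i \preceq es$ for some $s \in h(\psi)$. Thus $c \preceq ds$.
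\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We show that the inclusion-preserving maps $X \mapsto h(X)$ and $Y \mapsto X(Y)$ are mutually inverse.

Let $X$ be closed and invariant. Then $Y = h(X)$ is closed and $H$-invariant. It is admissible because $h(\chi) = s * h(s^{-1}\chi)$ for $s \in h(\chi)$. Clearly $X \subseteq X(Y)$.

Take $\chi \in X(Y)$ and a finite saturated set $F$. Choose a common right multiple $d \in \chi$ of $F \cap \chi$, and choose $\psi \in X$ with $h(\psi) = h(d^{-1}\chi)$. Then $d\psi \in X$ and $F \cap \chi \subseteq d\psi$. If $d\psi$ contained a further element of $F$, then Lemma~\ref{lem:step} would give $c \in F$ with $c \not\preceq d$ and $c \preceq ds \in \chi$. This contradicts the choice of $d$. So $d\psi$ and $\chi$ agree on $F$. As $X$ is closed, we get $\chi \in X$. Hence $X(h(X)) = X$.

Now let $Y$ be closed, $H$-invariant and admissible. For each $c$, the set of $\chi$ with $c \in \chi$ and $h(c^{-1}\chi) \notin Y$ is open. So $X(Y)$ is closed. It is clearly stable under $\chi \mapsto d^{-1}\chi$. If $\chi \in X(Y)$ and $c \in d\chi$, then $ce = dx$ for some $x \in \chi$ and $e \in \fC$, and
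\[
 h(c^{-1}d\chi) = e * h(x^{-1}\chi) \in Y.
\]
Thus $X(Y)$ is invariant.

It remains to find, for given $\eta \in Y$, a point of $X(Y)$ in $h^{-1}(\eta)$. Let $F$ be finite and saturated. Consider the pairs $(d,\eta') \in \fC \times Y$ with $d * \eta' = \eta$; there is one with $d \in \fC^0$. Choose such a pair for which $\#\{c \in F : c \preceq d\}$ is maximal, and choose $\psi \in h^{-1}(\eta')$.

We claim that every $c \in F \cap d\psi$ is a left divisor of $d$. Otherwise, take $s \in \eta'$ as in Lemma~\ref{lem:step} and write $\eta' = s * \eta''$ with $\eta'' \in Y$. Then $(ds,\eta'')$ contradicts maximality. So for $c \in F \cap d\psi$ we can write $d = ce$, and $h(c^{-1}d\psi) = e * \eta' \in Y$. Hence the compact set
\[
 \{\chi \in h^{-1}(\eta) : h(c^{-1}\chi) \in Y \text{ for all } c \in F \cap \chi\}
\]
contains $d\psi$. These sets decrease as $F$ grows. Their intersection, which is $h^{-1}(\eta) \cap X(Y)$, is therefore non-empty.
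\end{proof}

\section{Property A}\label{s:A}

\textbf{Standing assumptions for \S\S~\ref{s:A} and \ref{s:ideals}:} $\fC$ is cancellative and $S$ is a finite Markov family. We put $N = \#S$ and $K = N+1$.

We turn $\fC$ into a graph by joining $p$ to $sp$ whenever $s \in S$ and $sp \neq p$. All degrees are at most $2N$, and the components are the finitely many sets $\fC\mfv$, $\mfv \in \fC^0$. Let $d(\cdot,\cdot)$ be the graph distance and $B(p,n)$ the closed ball of radius $n$ around $p$.

For $p \in \fC x$, define $p/x$ by $p = (p/x)x$. By right cancellation, if a path lies in $\fC x$, then dividing its vertices by $x$ gives a path of the same length.

\subsection{Balls and chains of divisors}

\begin{lemma}\label{lem:ball}
For all $p \in \fC$ and integers $n \geq 0$, there is $z \in \fC$ with $B(p,n) \subseteq S^{Kn}z$.
\end{lemma}

\begin{proof}
We first construct $z_n$ with $p \in S^{Nn}z_n$ and $B(p,n) \subseteq \fC z_n$, starting from $z_0 = p$. Suppose that $z_n$ is given. If $u \preceq z_n$, and $s \in S$ satisfies $s \preceq z_n$, then (M) gives $s' \in S$ with $s \preceq us' \preceq z_n$. Applying this at most $N$ times, we obtain $z_n = uz_{n+1}$, where $u \in S^N$ is a right multiple of all left divisors of $z_n$ in $S$.

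Let $q = cz_n \in B(p,n)$. Clearly $q$ and its neighbours of the form $sq$ lie in $\fC z_{n+1}$. If $q = sq'$ with $s \in S$, then $s \preceq cu$ by (M), so that $q' \in \fC z_{n+1}$. This completes the construction.

For $q \in B(p,n)$, a geodesic from $p$ to $q$ lies in $\fC z_n$. So $q/z_n$ is within distance $n$ of $p/z_n \in S^{Nn}$. By Lemma~\ref{lem:Markov}~(ii), the neighbours of elements of $S^j$ lie in $S^{j+1}$. Hence $q/z_n \in S^{Kn}$.
\end{proof}

\begin{lemma}\label{lem:chain}
If $c_T \prec \dots \prec c_1 \prec c_0$ all lie in $S^n$, then $T \leq (n+1)^N$.
\end{lemma}

\begin{proof}
For $1 \leq t \leq T$, let $j_t$ be the least $j$ such that some element of $S^j$ is a left divisor of $c_{t-1}$ but not of $c_t$. Then $1 \leq j_t \leq n$. Put
\[
 \Sigma_t = \{i \in \{1,\dots,t\} : j_i \leq j_l \text{ for all } i \leq l \leq t\}.
\]

We claim that $\#\Sigma_t \leq N$. Let $i \in \Sigma_t$. Choose $b \in S^{j_i-1}$ and $s \in S$ with $bs \preceq c_{i-1}$ and $bs \not\preceq c_i$. Since $j_i - 1 < j_l$ for $i \leq l \leq t$, we see successively that $b$ is a left divisor of $c_i,\dots,c_t$. Write $c_t = be$ and $c_{i-1} = c_t e'$. Then $s \preceq ee'$, and (M) gives $s_i \in S$ with
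\[
 bs \preceq c_ts_i \preceq c_{i-1}.
\]
So $c_ts_i$ is a left divisor of $c_{i-1}$ but not of $c_i$. Thus $s_i$ determines $i$, which proves the claim.

List the numbers $j_i$, $i \in \Sigma_t$, in the order of their indices, and append copies of $\infty$ to obtain a non-decreasing word $w_t$ of length $N$. The word $w_{t+1}$ consists of the entries of $w_t$ which are at most $j_{t+1}$, followed by $j_{t+1}$ and then by copies of $\infty$. Hence $w_{t+1}$ is lexicographically strictly smaller than $w_t$. There are at most $(n+1)^N$ such words.
\end{proof}

\subsection{Concentrated measures}

\begin{definition}
A finitely supported probability measure $\mu$ on a component of $\fC$ is \emph{$\sigma$-concentrated} if
\[
 \int e^{\theta u}\,d\mu \leq \exp\Big(\theta\int u\,d\mu + \sigma^2\theta^2\Big)
\]
for all $|\theta| \leq 1$ and all $1$-Lipschitz real functions $u$ on that component.
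\end{definition}

Suppose that $\mu$ is $\sigma$-concentrated, $0 < k \leq \sigma^2$ and $\mu(A) \geq e^{-k}$. Let $u = d(\cdot,A)$. Taking first $\theta = -\sqrt k/\sigma$ and then $\theta = \sqrt k/\sigma$, we obtain
\begin{equation}\label{e:conc}
 \int d(p,A)\,d\mu(p) \leq 2\sigma\sqrt k \qquad\text{and}\qquad \mu\{p : d(p,A) > 4\sigma\sqrt k\} \leq e^{-k}.
\end{equation}
So if $\mu$ has an atom of mass at least $e^{-\sigma^2}$, then most of its mass lies in a ball of radius $4\sigma^2$. This holds in any graph. The point of the next proposition is that, in $\fC$, the exponent can be lowered.

\begin{proposition}\label{prop:local}
There is $\sigma_0$, depending only on $N$, with the following property. If $\sigma \geq \sigma_0$ and $\mu$ is a $\sigma$-concentrated measure with an atom of mass at least $e^{-\sigma^2}$, then some ball of radius $\sigma^{4/3}$ has measure at least $1/4$.
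\end{proposition}

\begin{proof}
Define, in this order,
\begin{gather*}
 \rho = \lceil 4\sigma^2\rceil, \qquad m = \big\lceil \log_2\big(8(2N)^{\rho+1}\big)\big\rceil, \qquad n = K(m+2)\rho,\\
 T = (n+1)^N, \qquad \delta = \frac{1}{20NT}, \qquad \ell = \big\lceil 4\sigma\sqrt{\log(1/\delta)}\,\big\rceil.
\end{gather*}
Then $1/\delta$ is bounded by a polynomial in $\sigma$. So for large $\sigma$ we have $\log(1/\delta) \leq \sigma^2$, $\ell \leq \rho$ and $2K\ell \leq \sigma^{4/3}$. By \eqref{e:conc},
\begin{equation}\label{e:nbhd}
 \mu(A) \geq \delta \quad\Longrightarrow\quad \mu\{p : d(p,A) > \ell\} \leq \delta.
\end{equation}

Assume that every ball of radius $2K\ell$ has measure less than $1/4$. Let $o$ be the given atom. For $0 \leq i \leq T+1$, we construct sets $B(o,\rho) = A_0 \supseteq A_1 \supseteq \dotsb$ and elements $x_i$ with $x_{i+1} \in (\fC \setminus \fC^*)x_i$, such that
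\begin{equation}\label{e:ind}
 \mu(A_i) \geq \tfrac34 - 2i\delta \qquad\text{and}\qquad B(p,\ell) \subseteq S^nx_i \ \text{ for all } p \in A_i.
\end{equation}
This leads to a contradiction. Indeed, $A_{T+1}$ is non-empty, and any $p \in A_{T+1}$ gives a chain $p/x_{T+1} \prec \dots \prec p/x_0$ in $S^n$, which is too long by Lemma~\ref{lem:chain}.

By \eqref{e:conc}, $\mu(A_0) \geq 1 - e^{-\sigma^2} \geq 3/4$. Lemma~\ref{lem:ball}, applied to $B(o,2\rho)$, provides $x_0$. Now suppose that $A_i$ and $x_i$ are given, where $i \leq T$. Note that $\mu(A_i) \geq 1/2 + \delta$.

\emph{Step 1: We enlarge the common right divisor.} The set $A_i \setminus B(x_i,2K\ell)$ has measure at least $1/4$. For $p$ in this set, Lemma~\ref{lem:ball} gives $z_p$ with $B(p/x_i,2\ell) \subseteq S^{2K\ell}z_p$. The element $z_p$ is not invertible, since $p \notin S^{2K\ell}x_i$. So it has a non-invertible right divisor in $S$. Hence there are $r \in S \setminus \fC^*$ and $V \subseteq A_i$ with $\mu(V) \geq 1/(4N)$ such that $z_p \in \fC r$ for all $p \in V$. Put
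\[
 y = rx_i \qquad\text{and}\qquad A' = \{p' \in A_i : d(p',V) \leq \ell\}.
\]
By \eqref{e:nbhd}, $\mu(A') \geq \mu(A_i) - \delta \geq 1/2$.

Let $p' \in A'$ and $q \in B(p',\ell)$. There is a path of length at most $2\ell$ from some $p \in V$ to $q$ inside $B(p',\ell) \subseteq \fC x_i$. Dividing by $x_i$, we get $q/x_i \in B(p/x_i,2\ell) \subseteq \fC r$. Thus
\begin{equation}\label{e:deep}
 B(p',\ell) \subseteq \fC y \quad\text{for all } p' \in A'.
\end{equation}
However, $S^n$ need not be closed under left divisors, so the quotients by $y$ may have left $S^n$. The next two steps repair this.

\emph{Step 2: We find a large cluster.} Call two points of $A'$ linked if their distance is at most $\ell$. We claim that there are $p_0 \in A'$ and $W \subseteq A'$ with $\mu(W) \geq 1/16$ such that every point of $W$ is reached from $p_0$ through at most $m$ links.

As $\#A' \leq (2N)^{\rho+1}$, the points of $A'$ of mass at least $2^{-m}$ form a set $R$ with $\mu(R) \geq 3/8$. Choose a point of $R$, and let $R_t$ be the set of points reached from it through at most $t$ links inside $R$. Since $\mu(R_m) \leq 1$, there is $t < m$ with $\mu(R_{t+1}) \leq 2\mu(R_t)$. Declare $R_t$ a cluster, remove $R_{t+1}$ from $R$, and repeat until $R$ is empty.

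The clusters have total measure at least $3/16$, and distinct clusters have distance greater than $\ell$. If each had measure less than $1/16$, we could group them into two sets of measure at least $1/16$ each. As $\delta < 1/16$, this contradicts \eqref{e:nbhd}. So one of the clusters serves as $W$.

\emph{Step 3: We shorten the quotients.} Put $A_{i+1} = \{p \in A' : d(p,W) \leq \ell\}$. By \eqref{e:nbhd}, $\mu(A_{i+1}) \geq \mu(A_i) - 2\delta$. Let $p \in A_{i+1}$ and $q \in B(p,\ell)$. By \eqref{e:deep} and Step~2, there is a path from $p_0$ to $q$ inside $\fC y$ of length at most $(m+2)\ell$. Hence $q/y \in B(p_0/y,(m+2)\rho)$. By Lemma~\ref{lem:ball}, this ball is contained in $S^nz$ for some $z$. So \eqref{e:ind} holds for $A_{i+1}$ and $x_{i+1} = zy = zrx_i$. Finally, $zr$ is not invertible because $r$ is not.
\end{proof}

\subsection{An extremal problem}

A connected graph of bounded degree has property~A if for every $\varepsilon > 0$, there are $R > 0$ and unit vectors $\xi_p$ in $\ell^2$ of the vertex set such that $\xi_p$ is supported in $B(p,R)$ and $\|\xi_p - \xi_q\| \leq \varepsilon$ for adjacent $p,q$. We use the following criterion.

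\begin{theorem}[Elek \cite{El}]\label{thm:Elek}
A connected graph of bounded degree has property~A provided that for every $\varepsilon > 0$ there is $k$ such that every finite non-empty subgraph $F$ contains a non-empty set $Z$ of at most $k$ vertices which is joined to the rest of $F$ by at most $\varepsilon\,\#Z$ edges of $F$.
\end{theorem}

\begin{theorem}\label{thm:propA}
Every component of $\fC$ has property~A.
\end{theorem}

\begin{proof}
Let $F$ be a finite non-empty subgraph of a component. Sums over $pq$ run over the unoriented edges of $F$. For a non-negative unit vector $f \in \ell^2F$, put
\[
 \cE(f) = \sum_{pq}(f(p)-f(q))^2 \qquad\text{and}\qquad \Ent(f) = -\sum_p f(p)^2\log f(p)^2.
\]
Fix $D_0 \geq \max(2,\sigma_0^2)$. By compactness, there is such an $f$ which minimizes
\[
 \cE(f) - (D_0 + \Ent(f))^{-1/4}.
\]
Put $D = D_0 + \Ent(f)$, $\kappa = \frac14D^{-5/4}$, $\sigma^2 = N/\kappa$ and $\mu = f^2$. The minimum is negative, as the constant unit vector shows. Hence
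\begin{equation}\label{e:energy}
 \cE(f) \leq D_0^{-1/4}.
\end{equation}

\emph{Step 1: $\mu$ is $\sigma$-concentrated.} The function $t \mapsto -(D_0+t)^{-1/4}$ is concave, with slope $\kappa$ at $\Ent(f)$. So $f$ also minimizes $\cE + \kappa\Ent$. Call this minimum $c$, and let $L$ be the Laplacian of $F$, so that $\cE(f) = \langle Lf,f\rangle$. On the support of $f$, the Lagrange equation reads
\[
 Lf - \kappa f\log f^2 = cf,
\]
where the multiplier is identified by pairing with $f$.

Let $g > 0$ satisfy $\int g^2\,d\mu = 1$. Expanding edge by edge, we get
\[
 \cE(fg) = \langle Lf,fg^2\rangle + \sum_{pq}f(p)f(q)(g(p)-g(q))^2.
\]
Moreover, $\langle Lf,fg^2\rangle = c + \kappa\int g^2\log f^2\,d\mu$. So the inequality $\cE(fg) + \kappa\Ent(fg) \geq c$ becomes
\begin{equation}\label{e:LS}
 \kappa\int g^2\log g^2\,d\mu \leq \sum_{pq}f(p)f(q)(g(p)-g(q))^2.
\end{equation}

Now let $u$ be $1$-Lipschitz and $0 < \theta \leq 1$. Put $\Lambda(\theta) = \log\int e^{\theta u}\,d\mu$ and $g^2 = e^{\theta u - \Lambda(\theta)}$. For an edge $pq$, we have
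\[
 (g(p)-g(q))^2 \leq 4\sinh^2(\theta/4)\,g(p)g(q) \leq \theta^2g(p)g(q).
\]
As $fg$ is a unit vector and degrees are at most $2N$, the right-hand side of \eqref{e:LS} is at most $N\theta^2$. The left-hand side equals $\kappa(\theta\Lambda'(\theta) - \Lambda(\theta))$. Thus $(\Lambda(\theta)/\theta)' \leq \sigma^2$, and integration gives $\Lambda(\theta) \leq \theta\int u\,d\mu + \sigma^2\theta^2$. For negative $\theta$, replace $u$ by $-u$.

\emph{Step 2: $D$ is bounded independently of $F$.} We have $\sigma^2 \geq D$. So $\sigma \geq \sigma_0$, and $\mu$ has an atom of mass at least $e^{-\Ent(f)} \geq e^{-\sigma^2}$. By Proposition~\ref{prop:local} and \eqref{e:conc}, there is $x$ with
\[
 \int d(p,x)\,d\mu(p) \leq \sigma^{4/3} + 2\sigma\sqrt{\log 4} \leq 4\sigma^{4/3}.
\]
The weights $w(p) = \frac12(4N)^{-d(p,x)}$ have sum at most $1$. So Jensen's inequality gives
\[
 D - D_0 = \Ent(f) \leq -\int\log w\,d\mu \leq \log 2 + 4\log(4N)\,\sigma^{4/3}.
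\]
Since $\sigma^{4/3} = (4N)^{2/3}D^{5/6}$, this bounds $D$ in terms of $N$ and $D_0$. Hence $\int d(p,x)\,d\mu(p) \leq R_0$ for some $R_0$ depending only on $N$ and $D_0$.

\emph{Step 3: We pass to a level set.} For an integer $R \geq 2R_0$, put $\varphi(p) = f(p)^2\max(0,1 - d(p,x)/R)$. Then $\sum_p\varphi(p) \geq 1/2$. By the Cauchy-Schwarz inequality and \eqref{e:energy},
\[
 \sum_{pq}|\varphi(p)-\varphi(q)| \leq \sqrt{4N\cE(f)} + \frac{2N}{R} \leq 2\sqrt N\,D_0^{-1/8} + \frac{2N}{R}.
\]
Given $\varepsilon > 0$, we choose first $D_0$ and then $R$, both independently of $F$, so that this is at most $\varepsilon/2 \leq \varepsilon\sum_p\varphi(p)$. Integrating over $t > 0$, we find a non-empty set $Z = \{\varphi > t\}$ which is joined to the rest of $F$ by at most $\varepsilon\,\#Z$ edges. As $Z \subseteq B(x,R)$, we have $\#Z \leq (2N)^{R+1}$. Now Theorem~\ref{thm:Elek} applies.
\end{proof}

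\section{Ideal structure}\label{s:ideals}

By Lemma~\ref{lem:Markov}~(iii), $\fC$ is finitely aligned, so \S~\ref{ss:gpd} and Theorem~\ref{thm:A} apply. The space $\Omega$ is compact because $\fC^0$ is finite.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every $\lambda_c$ has finite propagation. So $C^*_\lambda(\fC)$ is contained in the direct sum of the uniform Roe algebras of the components of $\fC$. The uniform Roe algebra of a bounded geometry space with property~A is nuclear \cite[Theorem~5.5.7]{BO}. Hence $C^*_\lambda(\fC)$ is exact by Theorem~\ref{thm:propA}.

Let $\xi_p$ be vectors as in the definition of property~A. Multiplying the matrix entries $\langle T\delta_p,\delta_q\rangle$ by $\langle\xi_p,\xi_q\rangle$ defines a unital completely positive map $\Phi$ on the bounded operators on $\ell^2\fC$, and $\Phi(T)$ always has finite propagation. If $T$ has finite propagation, then the Schur test shows that $\|\Phi(T) - T\| \to 0$ as the parameter in property~A tends to $0$. By density, this holds for all $T \in C^*_\lambda(\fC)$.

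Let $X$ be closed and invariant, $T \in K_X$ and $\varepsilon > 0$. Choose $\Phi$ with $\|\Phi(T) - T\| \leq \varepsilon$. Let $k \geq 1$ bound the number of non-zero entries in each row and column of $\Phi(T)$. By \eqref{e:KX}, there is a clopen set $U \supseteq X$ on which $E(T^*T) \leq (\varepsilon/k)^2$. Then $\|T\delta_p\| \leq \varepsilon/k$ whenever $\chi_p \in U$. So all entries of $\Phi(T)1_U$ have modulus at most $\varepsilon/k$, and the Schur test gives $\|\Phi(T)1_U\| \leq \varepsilon$. Hence $\|T1_U\| \leq 2\varepsilon$, while $T(1 - 1_U) \in I_X$. It follows that $T \in I_X$. Thus $\cG$ is inner exact, and $C^*_\lambda(\fC)/I_X \cong C^*_r(\cG|_X)$.

By \eqref{e:KX}, we have $E(I_X) = C_0(\Omega \setminus X) \subseteq I_X$. So the ideals $I_X$ are preserved by $E$, and $I_X \subseteq I_{X'}$ if and only if $X \supseteq X'$. Conversely, let $I$ be an ideal with $E(I) \subseteq I$. Then $I \cap C(\Omega) = C_0(\Omega \setminus X)$ for a closed invariant subspace $X$, and $I_X \subseteq I$. For $T \in I$, the function $E(T^*T)$ lies in $I$ and hence vanishes on $X$. So $I \subseteq K_X = I_X$. Theorem~\ref{thm:A} completes the proof.
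\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Normalize $\fS$ as in Remark~\ref{rem:pairs}. By Theorem~\ref{thm:A}, there is a maximal chain $\emptyset = X_0 \subsetneq \dots \subsetneq X_n = \Omega$ of closed invariant subspaces, and $n \leq \#\fS + \#\fC^0$. Put $M_i = X_i \setminus X_{i-1}$. Maximality of the chain implies that $\cG|_{M_i}$ is minimal. By Theorem~\ref{thm:B}, $I_{X_{i-1}}/I_{X_i}$ is the ideal of $C^*_r(\cG|_{X_i})$ generated by $C_0(M_i)$, which is $Q_i = C^*_r(\cG|_{M_i})$.

We use two standard facts about a minimal, effective, second countable Hausdorff \'etale groupoid. Its reduced C*-algebra is simple \cite[\S~3]{BL}, and it is purely infinite if the groupoid is locally contractive \cite[Proposition~2.4]{AD97}.

(i) If $M_i$ has an isolated point, then it is a single discrete orbit, and we are in the first case. Suppose that it has none. By \cite[\S~6.2]{Li}, points of $\Omega$ correspond to objects and normal words, objects and finite words are isolated, and the infinite words carry the product topology. So $M_i$ consists of infinite words.

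For a finite normal word $u$, let $Z(u)$ be the compact open set of points of $X_i$ which begin with $u$. Every infinite word repeats some letter infinitely often. Hence every non-empty open subset of $M_i$ contains sets $Z(ut) \supseteq Z(utvt) \neq \emptyset$, where $t$ is a letter and $u,v$ are words. Normality only concerns consecutive letters, so $utvu^{-1}$ maps $Z(ut)$ onto $Z(utvt)$. If these sets were equal, iteration would give $Z(ut) = \{utvtv\dotsm\}$, an isolated point. So the inclusion is strict, and $\cG|_{M_i}$ is locally contractive.

(ii) If every ideal is of the form $I_X$, then every $Q_i$ is simple by maximality of the chain. Conversely, suppose that all $Q_i$ are simple. Let $J$ be a primitive ideal, and let $i$ be least with $I_{X_i} \subseteq J$. Then $J/I_{X_i}$ is a prime ideal of $C^*_r(\cG|_{X_i})$ which meets $Q_i$ trivially. So it is the annihilator of $Q_i$.

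Now $C_0(M_i)$ contains an approximate unit for $Q_i$, and the expectation of $C^*_r(\cG|_{X_i})$ is faithful. It follows that
\[
 J = \{T : E(T^*T)|_{M_i} = 0\} = K_{\overline{M_i}}.
\]
Thus $E$ preserves every primitive ideal, and hence every ideal. So Theorem~\ref{thm:B} describes all ideals.
\end{proof}

\section{Examples}

\subsection{Markov families}

Let $\fC$ be a finitely aligned higher rank graph, not necessarily countable. Its vertices and edges form a Markov family. Indeed, suppose that an edge $s$ of colour $i$ is a left divisor of $cd$. If colour $i$ occurs in $c$, then $s \preceq c$. Otherwise $s \preceq cs'$, where $s'$ is the initial edge of $d$ of colour $i$. So by Theorem~\ref{thm:A}, a closed invariant subspace is determined by the sets of initial edges of its points. This family is in general not a Garside family.

In the multiplicative monoid of positive integers, the square-free numbers form a Garside family which is not locally bounded. Here $\hS$ is the power set of the set of primes, and $s * \eta$ is obtained by adding the prime factors of $s$ to $\eta$. Admissibility is automatic. So Theorem~\ref{thm:A} identifies closed invariant subspaces with closed families of sets of primes which are stable under taking supersets.

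\subsection{Failure of inner exactness}

Let $G = \langle a_1,a_2,a_3 \mid a_1^2 = a_2^2 = a_3^2 = 1\rangle$, with word length $|\cdot|$, and let $\Nz = \{0,1,2,\dots\}$. Consider the monoid
\[
 P = \{(g,k) \in G \times \Nz : |g| \leq k,\ |g| \equiv k \bmod 2\}.
\]
The set $S_P = \{(1,0),(a_1,1),(a_2,1),(a_3,1),(1,2)\}$ generates $P$ and is closed under right divisors. The head of $(g,k)$ is $(1,2)$ if $|g| < k$. It is $(a_i,1)$ if $|g| = k$ and $g$ begins with $a_i$. So $S_P$ is a Garside family.

\emph{The category $\fC_1$.} As $G$ is residually finite, there are finite quotients $G_n$, $n \geq 1$, into which the ball of radius $n$ in $G$ injects. The objects of $\fC_1$ are $\mfv_k$, $k \geq 0$, and $\mfw_n$, $n \geq 1$. Apart from the $\mfw_n$, the morphisms are
\begin{itemize}
\item the triples $(k,g,l)$ with $(g,l-k) \in P$, which have target $\mfv_k$ and domain $\mfv_l$;
\item the pairs $(k,y)$ with $y \in G_n$ and $k \leq n$, which have target $\mfv_k$ and domain $\mfw_n$.
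\end{itemize}
Composition is given by $(k,g,l)(l,g',m) = (k,gg',m)$ and $(k,g,l)(l,y) = (k,gy)$. Left cancellation is clear. Right cancellation holds because $|g| \leq l \leq n$ in the second formula.

Let $S$ consist of the objects, the triples with $(g,l-k) \in S_P$, and the pairs $(k,y)$ with $y \in G_n$ and $k \geq n-1$. This set is locally finite, generates $\fC_1$ and is closed under right divisors. Heads of triples are computed in $P$. If $y \in G_n$ and $k \leq n-2$, then the head of $(k,y)$ is $(k,1,k+2)$. So $S$ is a Garside family.

\emph{The category $\fC_2$.} It has two objects $\mfv$ and $\mfw$, with $\mfv\fC_2\mfv = P \times \Nz$, $\mfv\fC_2\mfw = \{e_n : n \in \Nz\}$ and $\mfw\fC_2 = \{\mfw\}$. We set $(p,m)e_n = e_{m+n}$. This category is left cancellative.

The finite set $(S_P \times \{0,1\}) \cup \{e_0,\mfw\}$ generates $\fC_2$ and is closed under right divisors. Heads in $P \times \Nz$ are computed coordinatewise, and for $n \geq 1$ the head of $e_n$ is $((1,2),1)$. So this set is a Garside family.

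\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\fC$ be $\fC_1$ or $\fC_2$. Then $\fC^* = \fC^0$, and $\fC$ is finitely aligned by Lemma~\ref{lem:Markov}. Call $p \in \fC$ terminal if its domain is one of the objects $\mfw_n$ or $\mfw$. In that case $p\fC = \{p\}$, so $\chi_p$ is the only point of $\Omega$ containing $p$. Hence
\[
 X = \Omega \setminus \{\chi_p : p \text{ terminal}\}
\]
is closed and invariant, and its points contain no terminal elements. Moreover, $I_X$ is generated by rank one projections, so it consists of compact operators on $\ell^2\fC$.

Put $b_i = (0,a_i,1)$ in $\fC_1$ and $b_i = ((a_i,1),0)$ in $\fC_2$, and let $T = \lambda_{b_1} + \lambda_{b_2} + \lambda_{b_3}$. For $\fC_1$, let $\zeta_n$ be the normalized characteristic function of $\{(1,y) : y \in G_n\}$. For $\fC_2$, let $\zeta_n = \delta_{e_n}$. In both cases $(\zeta_n)_n$ is an orthonormal sequence with $\|T\zeta_n\| = 3$. Therefore $\|T + I_X\| \geq 3$.

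Every non-terminal morphism $c$ has a $G$-coordinate $g_c$, and $c \mapsto g_c$ is multiplicative. Given $[s,\chi] \in \cG|_X$, choose $p \in \chi$ in the domain of $s \in I_l$, and put $\pi([s,\chi]) = g_{s(p)}g_p^{-1}$. Since $\chi$ is directed and $s(px) = s(p)x$, this is a well-defined homomorphism $\pi \colon \cG|_X \to G$.

Let $\chi \in X$. In the regular representation on $\ell^2(\cG_\chi)$, the element $T$ sends $\delta_\gamma$ to the sum of those $\delta_{b_i\gamma}$ which are defined. So its norm is that of the adjacency operator of the bipartite graph, on two copies of $\cG_\chi$, which joins $\gamma$ to $b_i\gamma$. The map $\pi$ sends this graph locally injectively to the Cayley graph of $G$, which is the $3$-regular tree. Thus every component embeds into that tree, whose adjacency operator has norm $2\sqrt2$. We conclude that
\[
 \|T + K_X\| \leq 2\sqrt2 < 3 \leq \|T + I_X\|,
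\]
so that $I_X \neq K_X$.
\end{proof}

For $\fC_1$, it follows from \eqref{e:KX} that $I_X$ and $K_X$ are two different ideals which are preserved by $E$ and have the same pair $(\fT,\fD)$. So the classification of ideals in Theorem~\ref{thm:B} fails for locally finite Garside families.

\end{document}
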